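\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GKdim}{GKdim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{A direct proof that $p$-support is Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-support, holonomic module, involutivity, trace}
\subjclass{16S32}

\begin{document}
\begin{abstract}
By a theorem of Bitoun, predicted by Kontsevich, the generic reductions of a
holonomic $\Dscr$-module have Lagrangian $p$-support. Van den Bergh and
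Etingof have since simplified the proof. We deduce the whole theorem from one
trace computation and a count of monomials. The argument takes place on the
given variety and uses nothing about holonomic modules beyond their definition.
\end{abstract}
\maketitle

\section{Introduction}
Consider a holonomic $\Dscr$-module $N$ on a smooth affine variety $X$ of
dimension $n$ in characteristic zero. After specialization to a field $k$ of
characteristic $p$, the center of the ring of differential operators becomes
the ring of functions on $T^\ast(X_k)^{(1)}$. The support of $N_k$ over this
center is its \emph{$p$-support}. Kontsevich \cite{Ko} conjectured that it is
Lagrangian for generic specializations, and Bitoun \cite{Bitoun} proved this
with the help of Hodge theory.

\medskip

Van den Bergh \cite{VdB} found an algebraic proof of involutivity. He reduces
to affine space, takes over Bitoun's theorems on equidimensionality and on
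multiplicities, splits the Azumaya algebra of differential operators, and
applies a version of Gabber's theorem to a lifting modulo $p^2$. The simplest
complete proof we know of is Etingof's \cite{Etingof}. He takes the direct image
of $N$ in an affine space and uses a theorem of Bernstein to turn it into a
flat connection. He then decomposes this connection formally by the eigenvalues
of its $p$-curvature, lifts the decomposition, and passes to determinants, for
which the $p$-curvature can be computed explicitly.

\medskip

None of these reductions is needed. Our observation is that Gabber's trace
computation works over \emph{any} subfield of a noncommutative ring. The
subfield does not have to be central, and it does not have to lift modulo
$p^2$ (Proposition \ref{trace}). At the generic point of a $d$-dimensional
component of the $p$-support, $d$ commuting linear combinations of the $x_i$ and
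$\partial_i$ generate a subfield. A count of monomials, carried out in
Appendix \ref{monomials}, bounds the dimension of the localized module over this
subfield independently of $p$. For large $p$ the trace then shows that the
component is involutive. Since this applies to components of every dimension,
equidimensionality comes out as a consequence.

\section{Acknowledgement}
The plan of combining a lifting modulo $p^2$ with Gabber's argument is due to
Van den Bergh \cite{VdB}, and the use of a multiplicity bound independent of
$p$ to Bitoun \cite{Bitoun}. The computation in \S\ref{involutivity} is adapted
from Gabber's \cite{Gabber}, in the matrix form usually credited to Knop (see
\cite{Ginzburg}). Lemma \ref{subfield} uses a transversal Lagrangian subspace,
as does the theorem of Bernstein in \cite{Etingof}, but only in a single tangent
space. The appendix uses standard Gr\"obner basis technique; for bounding
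multiplicities by cones of monomials compare \cite{STV}.

\section{The $p$-support of a holonomic module}
Let $X$ be a smooth affine variety of dimension $n$ over a field $K$ of
characteristic zero. A finitely generated $\Dscr(X)$-module $N$ is
\emph{holonomic} if the support of $\gr N$ in $T^\ast(X)$, for a good
filtration, has dimension at most $n$.

Fix a finitely generated subring $R\subset K$ and a smooth affine model $X_R$
of $X$. Write $D_R$ for its ring of crystalline differential operators, and fix
a finitely generated $D_R$-module $N_R$ with $N_R\otimes_RK=N$. Other subscripts
denote base change from $R$. If $x_1,\dots,x_n$ are \'etale coordinates on $X_R$
with dual derivations $\partial_1,\dots,\partial_n$, then
$D_R=\bigoplus_{b\in\NN^n}\Oscr(X_R)\partial^b$. The definition of $p$-support
rests on the following description of the center.

\begin{theorem}[{\cite[Lemma 1.3.2]{BMR}}]
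Let $R\to k$ be a homomorphism to a perfect field of characteristic $p>0$. The
center $Z$ of $D_k$ is the ring of functions on $T^\ast(X_k)^{(1)}$. In \'etale
coordinates $Z=\Oscr(X_k)^p[\partial_1^p,\dots,\partial_n^p]$.
\end{theorem}

In particular $D_k$ is a finite $Z$-module. The elements $y_i=x_i^p$ and
$\eta_i=\partial_i^p$ are \'etale coordinates on $\Spec Z$, in which the
canonical symplectic form is $\sum d\eta_i\wedge dy_i$. For a maximal ideal
$v\subset R$ of residue characteristic $p$, let $\Supp_{p,v}(N_R)$ be the reduced
support of $N_{R/v}$ over the center. Our aim is the following theorem of Bitoun.

\begin{theorem}\label{main}
Assume that $N$ is holonomic. Then $\Supp_{p,v}(N_R)$ is Lagrangian for all
closed points $v$ of some dense open subset of $\Spec R$. That is, its ideal is
closed under the Poisson bracket and all its irreducible components have
dimension $n$.
\end{theorem}

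The assertion is local on $X_R$, so we assume that $X_R$ has \'etale coordinates
$x_1,\dots,x_n$. We may take $K$ to be the fraction field of $R$, and we may
invert a nonzero element of $R$ whenever convenient. Thus we assume that $R$ is
smooth over $\ZZ$ and contains $1/2$. The conclusion can be checked over the
algebraic closure of the finite field $R/v$. So from now on $R\to k$ is a
homomorphism to an algebraically closed field of characteristic $p>2$. By
smoothness it lifts to a homomorphism $R\to W$, where $W=W_2(k)$ is the ring of
Witt vectors of length two.

Let $A'$ be any flat $\ZZ/p^2\ZZ$-algebra and put $A=A'/pA'$. Multiplication by
$p$ identifies $A$ with $pA'$. For central $f,g\in A$ with lifts
$\tilde f,\tilde g\in A'$, define $\{f,g\}\in A$ by
\[
[\tilde f,\tilde g]=p\{f,g\}.
\]
We have $[\tilde f,A']\subset pA'$ and $[\tilde f,pA']=0$. Hence $\{f,g\}$ does
not depend on the lifts, is central by the Jacobi identity, and is a derivation
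in each variable. For the same reason
\begin{equation}\label{central}
[\tilde f^{\,p},a]=p\tilde f^{\,p-1}[\tilde f,a]=0\qquad\text{for all }a\in A'.
\end{equation}
The next lemma is due to Belov-Kanel and Kontsevich \cite{BKK}.

\begin{lemma}\label{bracket}
The bracket on $Z$ defined by $A'=D_W$ is the canonical Poisson bracket, up to
sign.
\end{lemma}
\begin{proof}
Both are $k$-linear biderivations, so it is enough to compare them on \'etale
coordinates. In $D_W$ we have
\[
[\partial_i^p,x_i^p]=\sum_{l=1}^p\binom pl^2\,l!\,x_i^{p-l}\partial_i^{p-l}=p!=-p.
\]
Thus $\{\eta_i,y_j\}=-\delta_{ij}$, while $\{y_i,y_j\}=\{\eta_i,\eta_j\}=0$.
\end{proof}

We now construct the subfield. Let $V\subset D_k$ be the $k$-span of
$x_1,\dots,x_n,\partial_1,\dots,\partial_n$.

\begin{lemma}\label{subfield}
Let $\pp\subset Z$ be a prime ideal with $d=\dim Z/\pp\le n$. There are commuting
elements $u_1,\dots,u_d\in V$ such that every nonzero polynomial in them is
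invertible in $(D_k)_\pp$. So $(D_k)_\pp$ contains the rational function field
$k(u_1,\dots,u_d)$.
\end{lemma}
\begin{proof}
Take a smooth closed point of $\Spec Z/\pp$, and let $T\subset\Theta$ be the
tangent spaces of $\Spec Z/\pp$ and $\Spec Z$ there. Since $\dim T\le n$, some
Lagrangian subspace $\ell\subset\Theta$ satisfies $\ell\cap T=0$. (If $T\ne0$,
pick a vector $\theta\notin T\cup T^\perp$, apply induction to the image of
$T\cap\theta^\perp$ in $\theta^\perp/k\theta$, and take the preimage of the
resulting Lagrangian.)

Commutators of elements of $V$ are scalars and $p>2$, so $u\mapsto u^p$ is
additive on $V$. It therefore maps $V$ onto the span of the $y_i$ and $\eta_i$,
and $\{u^p,u'^p\}=-[u,u']^p$. Choose $u_1,\dots,u_d\in V$ so that the
differentials of the $u_i^p$ vanish on $\ell$ and restrict to a basis of
$T^\ast$. By the first condition the constants $\{u_i^p,u_j^p\}$ are zero, so
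the $u_i$ commute. By the second, the $u_i^p$ are algebraically independent
modulo $\pp$. Hence $\phi(u_1,\dots,u_d)^p\in Z\setminus\pp$ for every nonzero
polynomial $\phi$ over $k$.
\end{proof}

Extend the coordinates to a system $x_1,\dots,x_m$ of $R$-algebra generators of
$\Oscr(X_R)$. Let $B_t\subset D_k$ be the span of the products of at most $t$
factors taken from $x_1,\dots,x_m,\partial_1,\dots,\partial_n$. The
Gelfand--Kirillov dimension of a $D_k$-module $P\neq 0$ is
\[
\GKdim P=\sup_E\,\limsup_{t\to\infty}\,\log_t\dim_kB_tE,
\]
where $E$ runs over the nonzero finite dimensional subspaces of $P$. If $P$ is
finitely generated, this is the dimension of its support in $\Spec Z$.\footnote{%
Choose finite dimensional subspaces $H\subset D_k$ and $Y\subset Z$ containing
$1$ such that $D_k=ZH$, $Y$ generates $Z$, and $B_1H\subset YH$. Then
$B_tE\subset Y^tHE$, and $Y^tE\subset B_{ct}E$ for a constant $c$. So $P$ has the
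same order of growth over $D_k$ as over the commutative ring $Z$.}
The following lemma is proved in Appendix \ref{monomials}.

\begin{lemma}\label{growth}
Assume that $N$ is holonomic. After inverting a nonzero element of $R$, the
$R$-module $N_R$ is free and there is a constant $C$, independent of $R\to k$,
with the following property. If $P\subset N_k$ is a nonzero submodule and
$d=\GKdim P$, then $d\le n$, and every finite dimensional subspace $E\subset P$
satisfies
\[
\dim_kB_tE\le Ct^d\qquad\text{for }t\gg0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Localize $R$ as in Lemma \ref{growth} and invert all primes up to $n!\,C$. Let
$\pp\subset Z$ be the ideal of an irreducible component of the support of $N_k$.
Put
\[
d=\dim Z/\pp,\qquad A=(D_k)_\pp,\qquad M=(N_k)_\pp .
\]
Then $M$ is nonzero and is killed by a power of $\pp$. The elements of $N_k$
killed by a power of $\pp$ form a submodule $P$ with $P_\pp=M$. Its support is
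$\Spec Z/\pp$, so $d=\GKdim P\le n$. Lemma \ref{subfield} now provides a subfield
$L=k(u_1,\dots,u_d)$ of $A$.

Suppose that $e_1,\dots,e_r\in M$ are linearly independent over $L$. Clearing
central denominators, we may represent them by elements of $P$, which span a
$k$-subspace $E$. The elements $u^ae_i$ with $|a|\le t$ lie in $B_tE$ and are
linearly independent over $k$. Thus $r\binom{t+d}{d}\le Ct^d$ for $t\gg0$, and
$r\le d!\,C<p$. We conclude that
\[
0<\dim_LM<p.
\]

By \eqref{central}, the $p$-th powers of lifts of elements of $Z\setminus\pp$ are
central in $D_W$. Inverting them in $D_W$ and $N_W$ gives $\ZZ/p^2\ZZ$-flat
liftings $A'$ of $A$ and $M'$ of $M$. If $f,g\in\pp$, then Proposition
\ref{trace} below shows that $\{f,g\}\in Z$ is not invertible in $A$. Hence
$\{\pp,\pp\}\subset\pp$.

By Lemma \ref{bracket} this says that the component is coisotropic at its smooth
points. In particular $d\ge n$, and so $d=n$. Finally, the ideal of the whole
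support is the intersection of the ideals $\pp$, so it too is closed under the
bracket.
\end{proof}

\section{Involutivity from a trace}\label{involutivity}
In this section $A'$ is a $\ZZ/p^2\ZZ$-algebra and $M'$ is a left $A'$-module,
both flat over $\ZZ/p^2\ZZ$. We put $A=A'/pA'$ and $M=M'/pM'$. Multiplication by
$p$ identifies these with $pA'$ and $pM'$.

\begin{proposition}\label{trace}
Let $L\subset A$ be a subfield, not necessarily central, with
$r=\dim_LM<\infty$. Let $f,g$ be central elements of $A$ which act nilpotently
on $M$. Then
\[
\Tr_L(\{f,g\}\mid M)=0 .
\]
If moreover $p\nmid r$, then $\{f,g\}$ is not invertible in $A$.
\end{proposition}
\begin{proof}
The $A$-submodules $M_l=(f,g)^lM$ form a finite filtration of $M$. Choose an
$L$-basis $e_1,\dots,e_r$ of $M$ containing a basis of each $M_l$, and let $l(i)$
be the largest $l$ with $e_i\in M_l$. Call a matrix \emph{strict} if its $(i,j)$
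entry is zero unless $l(j)>l(i)$. Sums and products of strict matrices are strict.

Write $e$ for the column of the $e_i$. Then $fe=Fe$ and $ge=Ge$, where $F,G$ are
commuting strict matrices over $L$. Lift them to strict matrices
$\tilde F,\tilde G$ over $A'$, and lift $e$ to a column $\tilde e$ over $M'$.
There are matrices $F_1,G_1$ over $L$ such that
\[
\tilde f\tilde e=\tilde F\tilde e+pF_1e,\qquad
\tilde g\tilde e=\tilde G\tilde e+pG_1e .
\]
Applying $\tilde f$ to the second equation gives
\[
\tilde f\tilde g\tilde e
=\bigl(\tilde G\tilde F+[\tilde f,\tilde G]\bigr)\tilde e+p(GF_1+G_1F)e,
\]
where $[\tilde f,\tilde G]$ is taken entry by entry. We subtract the analogous
formula for $\tilde g\tilde f\tilde e$. The matrix
$[\tilde G,\tilde F]+[\tilde f,\tilde G]-[\tilde g,\tilde F]$ is strict and
vanishes modulo $p$, so it equals $pH$ for a strict matrix $H$ over $A$. After
cancelling $p$ we obtain
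\[
\{f,g\}e=He+\bigl([G,F_1]+[G_1,F]\bigr)e .
\]
The $i$-th entry of $He$ lies in the $A$-submodule $M_{l(i)+1}$, so its
$e_i$-coordinate is zero. The two remaining terms are commutators of matrices
over $L$ and have trace zero. This proves the first assertion.

If $c=\{f,g\}$ is invertible, apply the first assertion to $c^{-1}f$ and $g$.
Their bracket is $1+f\{c^{-1},g\}$, which acts unipotently on $M$ and so has
trace $r$. Hence $p\mid r$.
\end{proof}

\begin{remark}
For a flat connection of rank less than $p$ which lifts to $W_2(k)$, one can
take for $L$ the function field of the base, and Lemmas \ref{subfield} and
\ref{growth} are not needed. Proposition \ref{trace} then gives
\cite[Corollary 2.6]{Etingof} for such liftings directly.
\end{remark}

\appendix
\section{Counting monomials}\label{monomials}
Here we prove Lemma \ref{growth}. The point is that all the modules $N_k$ have
the same monomial basis.

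\medskip

\emph{A basis.} Let $e_1,\dots,e_s$ generate $N_R$. For an index
$\mu=(a,b,j)\in\NN^m\times\NN^n\times\{1,\dots,s\}$ put
$e_\mu=x^a\partial^be_j$. These elements span $N_R$ over $R$. The
\emph{translates} of $\mu$ are the indices $\mu+\nu$ obtained by adding
$\nu\in\NN^{m+n}$ to the exponents $(a,b)$. Order the indices by comparing
$(|b|,|a|,a,b,j)$ lexicographically. This is a well-ordering compatible with
translation. Call $\mu$ \emph{standard} if the image of $e_\mu$ in $N$ is not in
the $K$-span of the $e_\lambda$ with $\lambda<\mu$.

By Dickson's lemma there are finitely many nonstandard indices $\mu_i$ such that
every nonstandard index is a translate of one of them. After inverting a nonzero
element of $R$ we have relations
\begin{equation}\label{relations}
e_{\mu_i}=\sum_{\lambda<\mu_i}c_{i\lambda}e_\lambda,\qquad c_{i\lambda}\in R,
\end{equation}
in $N_R$. Put $\deg(a,b,j)=|a|+w|b|$. Here the integer $w\ge1$ is so large that
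$\deg\lambda\le\deg\mu_i$ whenever $c_{i\lambda}\ne0$, and that each
$\partial_i(x_l)$ is a polynomial of degree at most $w$ in $x_1,\dots,x_m$.
Write $\lambda\prec\mu$ if $\lambda<\mu$ and $\deg\lambda\le\deg\mu$. For
$\nu=(a',b')$ the Leibniz rule gives
\begin{equation}\label{leibniz}
x^{a'}\partial^{b'}e_\mu\in e_{\mu+\nu}+\sum_{\lambda\prec\mu+\nu}Re_\lambda .
\end{equation}
Multiplying \eqref{relations} by $x^{a'}\partial^{b'}$, we find that
$e_\mu\in\sum_{\lambda\prec\mu}Re_\lambda$ for every translate $\mu$ of a
$\mu_i$. So these translates are exactly the nonstandard indices. By induction,
every nonstandard $e_\mu$ is an $R$-linear combination of standard $e_\lambda$
with $\lambda\prec\mu$. In particular the sum in \eqref{leibniz} may be restricted
to standard $\lambda$. The standard $e_\mu$ span $N_R$ and are linearly
independent in $N$. They therefore form an $R$-basis of $N_R$, and a $k$-basis of
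every $N_k$.

\medskip

\emph{Cones.} Let $c$ bound all exponents of the $\mu_i$. Replacing an exponent
larger than $c$ by $c$ does not affect whether an index is standard. So the set
of standard indices is a union of finitely many, say $q$, \emph{cones}
$\mu+\NN^J$, where $J$ is a subset of the $m+n$ positions. We call $|J|$ the
dimension of the cone.

Filter $N$ by the order of the operators applied to the $e_j$. Since our ordering
compares $|b|$ first, the symbols of the standard $e_\mu$ form a basis of
$\gr N$. Given a cone $\mu+\NN^J$, the symbols of those $x_l$ and $\partial_i$
whose positions lie in $J$ are therefore algebraically independent modulo the
annihilator of $\gr N$. As $N$ is holonomic, $|J|\le n$.

\medskip

\emph{The count.} The \emph{leading index} of a nonzero element of $N_k$ is the
largest index in its expansion in our basis. Given a nonzero submodule
$P\subset N_k$, let $d\le n$ be the largest dimension of one of the $q$ cones
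which contains the leading index of an element of $P$.

Choose such a cone, with set of positions $J$, and such an element $z\in P$, with
leading index $\mu$. For $\nu=(a',b')\in\NN^J$ the element $x^{a'}\partial^{b'}z$
has leading index $\mu+\nu$, by \eqref{leibniz}. Thus
$\dim_kB_tz\ge\binom{t+d}{d}$.

Conversely, let $E\subset P$ be a finite dimensional subspace. Its elements
involve only indices of degree at most some $t_0$. By \eqref{leibniz}, those of
$B_tE$ involve only indices of degree at most $t_0+wt$. The dimension of $B_tE$
is the number of distinct leading indices of its elements, and each of these lies
in a cone of dimension at most $d$. Hence
\[
\dim_kB_tE\le q(t_0+wt+1)^d\le q(w+1)^n\,t^d\qquad\text{for }t>t_0 .
\]
The two estimates show that $\GKdim P=d$, and Lemma \ref{growth} holds with
$C=q(w+1)^n$. \qed

\end{document}
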